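\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\iopt}{O^*}
\newcommand{\Time}{\mathsf{T}}
\newcommand{\E}[1]{\mathrm{E}\bigl[#1\bigr]}
\newcommand{\mlufl}{{\small\textsf{MLUFL}}\xspace}
\newcommand{\mgl}{{\small\textsf{MGL}}\xspace}
\newcommand{\gst}{{\small\textsf{GST}}\xspace}

\title{Minimum-Latency Facility Location: LP-Rounding via Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the {\em minimum-latency uncapacitated facility location} (\mlufl) problem, one opens
some of $n$ facilities, activates them along a path that leaves a depot, and assigns each
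of $m$ clients to an open facility. One pays for the openings, for the assignments, and for
the time that each client waits. Chakrabarty and Swamy obtained an
$O(\log n\max\{\log n,\log m\})$-approximation by combining tree embeddings with the
Garg--Konjevod--Ravi rounding for group Steiner tree.

We give a short, self-contained proof of their theorem, with an algorithm that uses neither
tool. The algorithm solves a compact linear program and performs one random walk per time
scale, with transition probabilities proportional to scaled LP values. The analysis rests
on a binary shortcutting of the optimal path and one application of the Cauchy--Schwarz
inequality. It yields the sharper ratio $O(\log^2 n+\log m)$, and we prove that this
guarantee also holds against the LP-relaxation of Chakrabarty and Swamy.
\end{abstract}

\section{Introduction}\label{intro}
A store is of no use to its customers until it has been stocked. When a single vehicle
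stocks all the stores, the choice of where to open them is tied to the order in which they
are visited: a cheap and convenient site may be one that the vehicle reaches late.

Chakrabarty and Swamy~\cite{CS} formalized this as the {\em minimum-latency uncapacitated
facility location} (\mlufl) problem. An instance consists of a set $\F$ of $n$ facilities
with opening costs $f_i$, a set $\D$ of $m$ clients with connection costs $c_{ij}$, a root
$r$, and a time metric $d$ on $V=\F\cup\{r\}$. The connection costs need not satisfy the
triangle inequality. A solution is a path that starts at $r$, whose facilities are the open
ones, together with an open facility $\sigma(j)$ for each client $j$. The {\em latency}
$\ell_j$ of $j$ is the $d$-length of the path up to $\sigma(j)$, and the objective is to
minimize
\[
\sum_{i\text{ open}}f_i+\sum_{j\in\D}\bigl(c_{\sigma(j)j}+\ell_j\bigr).
\]
Facility location and the minimum-latency problem are special cases. So is {\em minimum
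group latency} (\mgl), where $f=0$ and $c_{ij}\in\{0,\infty\}$; this is the latency analogue
of the {\em group Steiner tree} (\gst) problem.

The main theorem of~\cite{CS} (Theorems 2.6 and 2.8 of the arXiv version) gives a
polynomial-time algorithm that succeeds with probability $1-1/\mathrm{poly}(m)$ and has
expected cost $O(\log n\max\{\log n,\log m\})\cdot\OPT$. Here $\OPT$ is the value of a
time-indexed cut relaxation. That algorithm filters the LP solution and then, at each time
scale, embeds $d$ into a tree~\cite{CCGG,FRT} and transfers the solution to the tree. It
runs the rounding procedure of Garg, Konjevod, and Ravi (GKR)~\cite{GKR} in batches and
keeps a batch that passes two cost tests. A further argument deals with superpolynomial time
horizons. Much of the difficulty lies inside the two imported theorems, on tree embeddings
and on GKR rounding.

\paragraph{Our results and techniques.}
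We prove this theorem from first principles, with the ratio improved to
$O(\log^2 n+\log m)$. The only algorithmic fact that we import is that linear programs can
be solved in polynomial time. The argument has three steps.

First, a path of length $t$ can be shortcut into a tree of depth $h=O(\log n)$ and length at
most $ht$. So we may demand in the LP that the flow serving a client use at most $h$ edges
on average (Lemma~\ref{relax}). Second, we read the LP capacities as the weights of a random
walk that starts and ends at $r$. The walk uses each edge, and opens each facility, in
proportion to its weight. A flow that respects the capacities and uses few edges has small
electrical energy, and Cauchy--Schwarz then shows that the walk is likely to serve the
client (Lemma~\ref{walk}). Third, we perform one walk per time scale until all clients are
served, and bound the cost through a single recurrence (Lemma~\ref{recur}).

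These steps give the approximation ratio (Theorem~\ref{main}). There is no embedding,
filtering, repetition within a phase, or failure event, and the time horizon is arbitrary.
To recover the statement of~\cite{CS} in full, we show in Section~\ref{cutlp} that our LP
has value at most $2\,\OPT$ (Theorem~\ref{cutthm}). This comparison borrows the random-order
idea behind tree embeddings. We prove it in full, and it is not needed for the algorithm or
for its approximation ratio.

Our ratio is better than that of~\cite{CS} only when $m$ is superpolynomial in $n$, and the
gain comes from the opening costs. It therefore has no consequence for \gst through the
reduction in~\cite{CS}, which produces instances without opening costs.

\paragraph{Related work.}
The proof in~\cite{CS} is the only one we know for general \mlufl. We keep its outline: a
time-indexed LP, and phases of doubling length that begin at the average fractional cost of
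a client. Concatenating tours of doubling length goes back to Blum et al.~\cite{Blum}.
Gupta, Nagarajan, and Ravi~\cite{GNR} obtained an $O(\log^2n)$-approximation for \mgl
independently of~\cite{CS}. Recurrences like the one in Lemma~\ref{recur} appear there and
in~\cite{INZ}.

Three recent papers improve the classical $O(\log^2n\log m)$ bound for \gst by working
directly in the input metric. Chen and Zhu~\cite{CZ} encode walks recursively in an
auxiliary acyclic graph and sample a path from an LP flow in that graph. Hajiaghayi and
Yun~\cite{HY} obtain the ratio $O(\log n\log m)$ through a recursive search in which partial
solutions exchange their histories. Belgi and Nutov~\cite{BN} develop these exchanges
further and obtain, among other results, a logarithmic ratio for group latency. For \mgl
this is better than our bound, and such methods may well improve the ratio for \mlufl too.
They are considerably more involved than the argument below, and they compare against an
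integer optimum rather than the cut relaxation.

Our individual ingredients are classical. The tree in Lemma~\ref{relax} is the binary
indexed tree~\cite{Fenwick}; see~\cite{DES} for the tradeoff between depth and length.
Lemma~\ref{walk} is a form of two standard facts about electrical networks, the formula for
expected edge crossings and Thomson's principle~\cite{DS,LP}. Replacing GKR rounding, which
is a percolation process on a tree, by a random walk was suggested by Lyons's
theorem~\cite{Lyons} relating such percolation to effective conductance. Flow energy has
been used in network design for other objectives~\cite{Chan}. Lemma~\ref{routing} adapts the
random order and random radius of~\cite{CKR,FRT}, and is analyzed as in min-wise
hashing~\cite{Broder} and least-element lists~\cite{Cohen}. What we believe to be new is the
rounding of a hop-constrained LP by a random walk on the input metric.

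\section{An LP-rounding algorithm for \textsf{MLUFL}}\label{approx}
All data are nonnegative rationals, except that $c_{ij}=\infty$ may be used to forbid an
assignment. Distinct nodes may be at distance zero. Let $\iopt<\infty$ be the optimal cost.
We assume that $d$ is integral, as in~\cite{CS}, and (only in Lemma~\ref{relax}) that
$\iopt\ge m$. This loses no generality: $\iopt=0$ exactly when every client $j$ has a
facility with $f_i=c_{ij}=d_{ri}=0$, and otherwise we can scale all data to integer
multiples of $m$. Logarithms in asymptotic bounds are taken to be at least $1$.

Let $E$ be the set of unordered pairs of nodes of $V$. A {\em flow} is a function $g$ on
ordered pairs with $g_{vv'}=-g_{v'v}$, so that $|g_e|$ is well defined for $e\in E$. It
{\em delivers} a vector $x\in\mathbb{R}_{\ge0}^{\F}$ if $\sum_v g_{vi}=x_i$ for every
facility $i$; the root then sends out $\sum_ix_i$ units.

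The index $t$ ranges over the {\em scales} $1,2,4,\ldots,t_{\max}$, where $t_{\max}$ is the
first such power of two that is at least $n\max_e d_e$ and at least every finite $c_{ij}$.
Think of a client as served at scale $t$ if its latency and its connection cost are both at
most $t$. The variable $x_{ij,t}$ says that $i$ serves $j$ at scale $t$, and $u_{j,t}$ says
that no facility does. The variable $y_i$ says that $i$ is open, and $z_{e,t}$ is the
capacity of edge $e$ at scale $t$. For each $j$ and $t$ there is also a flow $g^{j,t}$. Let
$h_0=\lceil\log_2(n+1)\rceil$, and fix an integer $h\geq h_0$ with $h=O(\log n)$.
\begin{alignat}{2}
\min\quad & \sum_i f_iy_i+\sum_j\Bigl(1+\sum_t t\,u_{j,t}\Bigr) \tag{H}\label{hoplp}\\
\text{s.t.}\quad & u_{j,t}+\sum_{i'} x_{i'j,t}=1,\qquad x_{ij,t}\le y_i
   &\qquad&\text{for all }i,j,t \label{assign}\\
& g^{j,t}\text{ delivers }(x_{ij,t})_{i\in\F},\qquad |g^{j,t}_e|\le z_{e,t}
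   &&\text{for all }e,j,t \label{cap}\\
& \sum_e|g^{j,t}_e|\le h,\qquad \sum_e d_ez_{e,t}\le ht
   &&\text{for all }j,t \label{hop}\\
& x,y,z,u\ge0,\qquad u_{j,t_{\max}}=0,\qquad x_{ij,t}=0\text{ if }c_{ij}>t
   &&\text{for all }i,j,t. \notag
\end{alignat}
Writing each flow value as a difference of two nonnegative variables makes \eqref{hoplp} a
linear program of polynomial size. Its distinctive feature is \eqref{hop}, which limits the
average number of edges used by a flow and, in return, relaxes the length budget.

\begin{lemma}\label{relax}
The optimal value of \eqref{hoplp} is at most $3\,\iopt$.
\end{lemma}
\begin{proof}
Let $v_0=r,v_1,v_2,\ldots$ be the path of an optimal solution, and let $y$ indicate its
facilities. Form a tree by making $v_{k-2^b}$ the parent of $v_k$, where $2^b$ is the
largest power of two dividing $k$, and call $b$ the {\em type} of this edge. Passing to the
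parent erases the last $1$ in the binary expansion of $k\le n<2^{h}$. So the tree has depth
at most $h$, and there are at most $h$ types.

Let $z_{\cdot,t}$ indicate the parent edges of the facilities that the path reaches by time
$t$. These edges form a subtree rooted at $r$. Those of one type shortcut disjoint pieces of
a path of length at most $t$, so $\sum_ed_ez_{e,t}\le ht$.

Put $\mu_j=\max\{c_{\sigma(j)j},\ell_j\}\le t_{\max}$. For $t\ge\mu_j$, set
$x_{\sigma(j)j,t}=1$ and let $g^{j,t}$ send one unit along the tree from $r$ to $\sigma(j)$.
For $t<\mu_j$, set $u_{j,t}=1$. All other variables are zero. This point is feasible, and
$\sum_t t\,u_{j,t}\le2\mu_j$, so its value is at most $m+2\,\iopt\le 3\,\iopt$.
\end{proof}

\subsection{An \boldmath$O(\log^2n+\log m)$-approximation algorithm}\label{rounding}
The algorithm has one subroutine. Given weights $w_e\ge0$ on the edges and $a_i\ge0$ on the
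facilities, put $a_r=1$ and $W_v=a_v+\sum_{v'\ne v}w_{vv'}$. The {\em $(w,a)$-walk} starts
at $r$. In each step, from its current node $v$, it moves to $v'$ with probability
$w_{vv'}/W_v$. With the remaining probability $a_v/W_v$, it {\em opens} $v$ and stays there
if $v$ is a facility, and it {\em halts} if $v=r$.

Large cuts alone would not make this walk reach its targets. On a path of $k$ unit-weight
edges leaving $r$, it gets to the far end with probability only $1/(k+1)$. The first
constraint in \eqref{hop} is there to limit this loss.

For a feasible solution to \eqref{hoplp}, write $F=\sum_if_iy_i$ and
$L=\sum_j(1+\sum_tt\,u_{j,t})\ge m$. We may assume that $y_i\le1$ and $z_{e,t}\le h$, since
truncating at these values preserves feasibility. We extend the solution to all powers of
two $t>t_{\max}$ by repeating its values at $t_{\max}$. The constraints continue to hold,
and $L$ does not change.

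\medskip
\noindent\begin{minipage}{\textwidth}
\hrule\vspace{5pt}
\begin{algorithm}\label{alg}
The input is a feasible solution to \eqref{hoplp}. Let $t_0$ be the largest power of two
that is at most $L/m$.
\begin{enumerate}
\item[A1.] For $t=t_0,2t_0,4t_0,\ldots$, while some client is unconnected, run {\em phase
$t$}: perform a $(w,a)$-walk with $w_e=8hz_{e,t}$ and $a_i=8y_i$, and then connect each
unconnected client $j$ to an open facility with $c_{ij}\le t$, if there is one.
\item[A2.] Output the path from $r$ that visits the open facilities in the order in which
they were first opened.
\end{enumerate}
\end{algorithm}
\vspace{2pt}\hrule
\end{minipage}

\paragraph{Analysis.}
Lemma~\ref{walk} bounds what one walk costs and how often it misses a set of facilities.
Lemma~\ref{recur} uses it to bound the scale at which each client is connected. All three
parts of the objective are then charged to that bound.

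\begin{lemma}\label{walk}
The $(w,a)$-walk has the following properties.
\begin{enumerate}
\item[(i)] In expectation, it crosses each edge $e$ at most $2w_e$ times and opens each
facility $i$ at most $a_i$ times.
\item[(ii)] Let $g$ deliver $x$, and let $q$ be the probability that the walk opens no
facility in $G=\{i:x_i>0\}$. Then, with the convention $0/0=0$,
\[
q\Bigl(\sum_ix_i\Bigr)^2\ \le\ \En:=\sum_e\frac{|g_e|^2}{w_e}+\sum_{i\in G}\frac{x_i^2}{a_i}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The walk stays in the component of $r$ in the graph of positive-weight edges. In (ii) we may
assume that $\En<\infty$, so no flow leaves this component and $G$ lies inside it. We
therefore discard all other nodes. The walk is now a finite Markov chain that can halt from
every state, so its expected number of steps is finite.

(i) Let $\psi_vW_v$ be the expected number of steps taken from $v$. The expected number of
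moves from $v$ to $v'$ is then $\psi_vw_{vv'}$, and that of openings (or halts) at $v$ is
$\psi_va_v$. The walk halts exactly once, so $\psi_r=1$. It is closed, so it leaves each
node as often as it enters it, which gives $\sum_{v'}w_{vv'}(\psi_v-\psi_{v'})=0$. Hence
every neighbor of a node that maximizes $\psi$ also maximizes $\psi$. By connectivity,
$\psi\equiv1$.

(ii) Let $q_v$ be the probability that a walk started at $v$ halts without opening a
facility in $G$, so that $q_r=q$. Conditioning on the first step gives
\[
\sum_{v'}w_{vv'}(q_v-q_{v'})=
\begin{cases}1-q&\text{if }v=r,\\ -a_vq_v&\text{if }v\in G,\\ 0&\text{otherwise.}\end{cases}
\]
Multiplying by $q_v$ and summing over $v$, we get
\begin{equation}\label{energy}
\sum_{vv'\in E}w_{vv'}(q_v-q_{v'})^2+\sum_{i\in G}a_iq_i^2=q(1-q)\le q.
\end{equation}
On the other hand, the net outflow of $g$ is $\sum_ix_i$ at $r$ and $-x_i$ at $i$, so
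\begin{equation}\label{pairing}
\sum_{vv'\in E}g_{vv'}(q_v-q_{v'})+\sum_{i\in G}x_iq_i=q\sum_ix_i.
\end{equation}
By Cauchy--Schwarz and \eqref{energy}, the square of the left side of \eqref{pairing} is at
most $\En q$. The claim follows.
\end{proof}

Let $\theta_j$ be the scale of the phase in which client $j$ is connected ($\infty$ if there
is none), and let $A_j=\sum_{t\ge t_0}t\Pr[\theta_j\ge t]$, where the sum is over powers of
two.

\begin{lemma}\label{recur}
We have $\sum_jA_j\le10L$.
\end{lemma}
\begin{proof}
Fix $j$, and apply Lemma~\ref{walk}(ii) to $g^{j,t}$ and the walk of phase $t$. By
\eqref{assign}--\eqref{hop},
\[
\En\le\sum_e\frac{|g^{j,t}_e|}{8h}+\sum_i\frac{x_{ij,t}}{8}\le\frac14 .
\]
So $q(1-u_{j,t})^2\le\frac14$, which implies $q\le\frac14+2u_{j,t}$. Every facility with
$x_{ij,t}>0$ has $c_{ij}\le t$, so opening one of them connects $j$. Since each walk uses
fresh randomness, $p_t=\Pr[\theta_j\ge t]$ satisfies
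\[
p_{2t}\ \le\ p_t\bigl(\tfrac14+2u_{j,t}\bigr)\ \le\ \tfrac14p_t+2u_{j,t}.
\]
As $u_{j,t}=0$ for $t\ge t_{\max}$, the sum $A_j$ is finite. Multiplying by $2t$ and summing
over $t\ge t_0$ gives $A_j-t_0\le\frac12A_j+4\sum_tt\,u_{j,t}$, that is,
$A_j\le2t_0+8\sum_tt\,u_{j,t}$. Now sum over $j$ and use $mt_0\le L$.
\end{proof}

\begin{theorem}\label{main}
Algorithm~\ref{alg} runs in expected polynomial time and returns a feasible solution of
expected cost at most $8\log_2(40m)\,F+170h^2L$. For an optimal solution to \eqref{hoplp},
this is $O(\log^2n+\log m)\cdot\iopt$.
\end{theorem}
\begin{proof}
By Lemma~\ref{recur}, every $\theta_j$ is finite almost surely, and $\E{\theta_j}\le A_j$.
By Lemma~\ref{walk}(i) and \eqref{hop}, whatever happened in earlier phases, the walk of
phase $t$ has expected length at most $16h^2t$ and expected opening cost at most $8F$.

The connection cost of $j$ is at most $\theta_j$. The output path shortcuts the
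concatenation of the walks, so the latency of $j$ is at most the total length of the walks
with $t\le\theta_j$. The event $\theta_j\ge t$ is determined before phase $t$, so the
expected latency is at most $16h^2A_j$. In total, the clients pay at most
$10(1+16h^2)L\le170h^2L$ in expectation.

The number of phases is $1+\log_2(\max_j\theta_j/t_0)$, and
$\E{\max_j\theta_j}\le\sum_jA_j\le10L\le20mt_0$. By concavity of the logarithm, the expected
number of phases is at most $\log_2(40m)$. Whether a phase is run is decided before it
begins, so the expected opening cost is at most $8\log_2(40m)\,F$.

Each walk takes at most $1+\sum_ia_i+2\sum_ew_e=O(n^2h^2)$ steps in expectation, which bounds
the running time. The last assertion follows from Lemma~\ref{relax}.
\end{proof}

If a worst-case time bound is wanted, stop each run at twice the bound on its expected time,
and return the first of $k$ independent runs that finishes. A run finishes with probability
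at least $\frac12$. So this succeeds with probability at least $1-2^{-k}$, and conditioning
on success at most doubles the expected cost.

\subsection{The guarantee relative to the cut relaxation}\label{cutlp}
The relaxation of~\cite{CS} has a time index $s\in\{1,\ldots,\Time\}$, where
$\Time\le n\max_ed_e$. We write its variables in capitals, and let $\delta(S)$ be the set of
edges with exactly one end in $S$.
\begin{alignat}{2}
\min\quad&\sum_{i,s}f_iY_{i,s}+\sum_{i,j,s}(c_{ij}+s)X_{ij,s}\tag{P}\label{cslp}\\
\text{s.t.}\quad&\sum_{i',s'}X_{i'j,s'}\ge1,\qquad X_{ij,s}\le Y_{i,s},\qquad
  \sum_ed_eZ_{e,s}\le s&\qquad&\text{for all }i,j,s\notag\\
&\sum_{e\in\delta(S)}Z_{e,s}\ge\sum_{i\in S,\,s'\le s}X_{ij,s'}
  &&\text{for all }S\subseteq\F,\ j,s\label{cut}\\
&X,Y,Z\ge0,\qquad Y_{i,s}=0\text{ if }d_{ri}>s.\notag
\end{alignat}
Let $\OPT$ be its optimal value, and from now on take $h=32h_0$. To turn a solution of
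\eqref{cslp} into one of \eqref{hoplp}, we fix a way of routing from $r$ to each node that
uses few edges and treats nearby nodes similarly.

\begin{lemma}\label{routing}
There are unit flows $\pi^v$ from $r$ to $v$, for $v\in V$, such that $\pi^r=0$ and, for all
$v,v'\in V$,
\[
\text{(i)}\ \ \sum_e|\pi^v_e|\le h,\qquad\qquad
\text{(ii)}\ \ \sum_ed_e\bigl|(\pi^v-\pi^{v'})_e\bigr|\le h\,d_{vv'}.
\]
\end{lemma}
\begin{proof}
Order $V$ uniformly at random. Independently, choose $U$ uniformly from $[-1,0)$, and put
$\rho_k=2^{k+U}$ for $k\ge0$. Let $v(\rho)$ be the first node, in the random order, of the
closed ball $B(v,\rho)$. The sequence $v,v(\rho_0),v(\rho_1),\ldots$ eventually stays at the
first node of $V$. Let $P^v$ be the unit flow along this sequence, and set
$\pi^v=\E{P^r-P^v}$.

(i) List $V$ by distance from $v$, beginning with $v$, so that every ball around $v$ is a
prefix of the list. Whenever the sequence moves, it reaches a new node that comes before all
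its list predecessors in the random order. The $k$th node of the list has this property with
probability $1/k$. So the expected number of moves is at most
$\sum_{k=2}^{n+1}1/k\le\ln(n+1)$, and $\sum_e|\pi^v_e|\le2\ln(n+1)\le h$.

(ii) Put $\Delta=d_{vv'}$, $p(\rho)=\Pr[v(\rho)\ne v'(\rho)]$, and $b(\rho)=\ln|B(v,\rho)|$.
For $\rho\ge\Delta$, both $B(v,\rho)$ and $B(v',\rho)$ contain $B(v,\rho-\Delta)$ and are
contained in $B(v,\rho+\Delta)$. Thus $v(\rho)=v'(\rho)$ if the first node of the outer ball
lies in the inner ball, and
\[
p(\rho)\le1-e^{b(\rho-\Delta)-b(\rho+\Delta)}\le b(\rho+\Delta)-b(\rho-\Delta).
\]
The integral of the right side over $\rho\ge\Delta$ telescopes, and $0\le b\le\ln(n+1)$.
Hence $\int_0^\infty p(\rho)\,d\rho\le\Delta+2\Delta\ln(n+1)$.

The first step of each sequence has length zero, because $\rho_0<1$ and $d$ is integral. The
step from $v(\rho_k)$ to $v(\rho_{k+1})$ has length at most $3\rho_k$. In $P^{v'}-P^v$, it
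cancels the corresponding step for $v'$ unless the two sequences disagree at radius $\rho_k$
or $\rho_{k+1}$. A disagreement at $\rho_k$ therefore accounts for length at most
$2(\frac32\rho_k+3\rho_k)=9\rho_k$. Substituting $\rho=2^{k+U}$, we see that the left side
of (ii) is at most
\[
9\,\mathrm{E}\Bigl[\sum_{k\ge0}\rho_k\,p(\rho_k)\Bigr]
=\frac9{\ln2}\int_{1/2}^\infty p(\rho)\,d\rho
\le13\bigl(1+2\ln(n+1)\bigr)\Delta\le32h_0\Delta.\qedhere
\]
\end{proof}

\begin{theorem}\label{cutthm}
For $h=32h_0$, the optimal value of \eqref{hoplp} is at most $2\,\OPT$. Hence
Algorithm~\ref{alg}, applied to an optimal solution to \eqref{hoplp}, has expected cost
$O(\log^2n+\log m)\cdot\OPT$.
\end{theorem}
\begin{proof}
Let $(X,Y,Z)$ be feasible for \eqref{cslp}. By decreasing $X$, we may assume that
$\sum_{i,s}X_{ij,s}=1$ for every $j$. For a scale $t$, put $\bar t=\min\{t,\Time\}$. Set
$x_{ij,t}=\sum_{s\le\bar t}X_{ij,s}$ if $c_{ij}\le t$, and $x_{ij,t}=0$ otherwise. Define $u$
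by \eqref{assign}, and set
\[
y_i=\sum_sY_{i,s},\qquad g^{j,t}=\sum_ix_{ij,t}\,\pi^i,\qquad
z_{e,t}=\sum_{vv'\in E}Z_{vv',\bar t}\,\bigl|(\pi^v-\pi^{v'})_e\bigr|.
\]
The two parts of Lemma~\ref{routing} give the two inequalities in \eqref{hop}. The only other
constraint that is not immediate is the capacity bound in \eqref{cap}. Fix $e$, and for
$\alpha\ge0$ let $S_\alpha=\{v:|\pi^v_e|>\alpha\}$. This set avoids $r$, so \eqref{cut} gives
\begin{align*}
|g^{j,t}_e|\ \le\ \sum_ix_{ij,t}|\pi^i_e|
&=\int_0^\infty\sum_{i\in S_\alpha}x_{ij,t}\,d\alpha
\ \le\ \int_0^\infty\sum_{vv'\in\delta(S_\alpha)}Z_{vv',\bar t}\,d\alpha\\
&=\sum_{vv'\in E}Z_{vv',\bar t}\,\Bigl||\pi^v_e|-|\pi^{v'}_e|\Bigr|\ \le\ z_{e,t}.
\end{align*}
The opening cost is unchanged. Since $1+\sum_{t<\mu}t\le2\mu$ for $\mu\ge1$, each client $j$
contributes
\[
1+\sum_tt\,u_{j,t}=\sum_{i,s}X_{ij,s}\Bigl(1+\sum_{t<\max\{c_{ij},s\}}t\Bigr)
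\le2\sum_{i,s}(c_{ij}+s)X_{ij,s}.
\]
This proves the first assertion, and the second follows from Theorem~\ref{main}.
\end{proof}

Since $\log^2n+\log m=O(\log n\max\{\log n,\log m\})$, Theorem~\ref{cutthm} and the remark
after Theorem~\ref{main} imply the main theorem of~\cite{CS}, for every time horizon $\Time$.

\section{Extensions}\label{extn}
We close with two consequences that need no new ideas.

\paragraph{Separate factors for the three costs.}
The analysis in~\cite{CS} loses only a constant factor on the connection costs, and a
rescaling gives our bound the same dependence. Divide the $c_{ij}$ by $h^2$, minimize
$8\log_2(40m)F+170h^2L$ subject to the constraints of \eqref{hoplp}, and run
Algorithm~\ref{alg}. The true connection cost of $j$ is now at most $h^2\theta_j$, so the
clients still pay at most $10(h^2+16h^2)L=170h^2L$ in expectation. Take any feasible solution
to \eqref{cslp}, with opening, connection, and latency costs $\bar F$, $\bar C$, and $\bar L$
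in the original instance. The proof of Theorem~\ref{cutthm} turns it into a feasible point
with $F=\bar F$ and $L\le2(\bar C/h^2+\bar L)$. Our expected total cost is therefore at most
\[
O(\log m)\,\bar F+O(1)\,\bar C+O(\log^2n)\,\bar L.
\]

\paragraph{Group Steiner tree.}
With a single scale, the argument proves the classical $O(\log^2n\log m)$ bound for
\gst~\cite{GKR,FRT}. Let $d$ be the shortest-path metric, let $G_1,\ldots,G_m\subseteq\F$ be
the groups, and let $B$ be the cost of a cheapest tree that contains $r$ and meets every
group. Minimize $\sum_ed_ez_e$ subject to there being, for each $j$, a unit flow $g^j$ from
$r$ to $G_j$ with $|g^j_e|\le z_e$ and $\sum_e|g^j_e|\le h$. An optimal tree yields a path of
length at most $2B$, so the construction in Lemma~\ref{relax} shows that this LP has value at
most $2hB$. By Lemma~\ref{walk}, the walk with $w_e=8hz_e$ and $a_i=8$ has expected length at
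most $32h^2B$ and misses each group with probability at most $\frac14$. Repeat it until every
group has been met, which takes $O(\log m)$ walks in expectation, and return a spanning tree
of the union.

\end{document}
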